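\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\re}{Re}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A Banach--Stone theorem for the weak topology]
{A Banach--Stone theorem for the weak topology and the classification
of the unit balls of $C(K)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
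We prove that a compact space $K$ without isolated points is determined by the
unit ball of $C(K)$, regarded only as a topological space with the weak
topology. For real scalars, every weak homeomorphism from this ball onto the
ball of another space $C(L)$ is the restriction of a linear isometry. For
arbitrary compact spaces the same rigidity holds on the perfect kernels. This
leads to a complete topological classification of the weak unit balls of
separable $C(K)$ spaces: the invariants are the perfect kernel of $K$ and the
number of its isolated points. Automatic linearity is also obtained for a class
of $L^1$-preduals that includes the Gurari\u{\i} space.
\end{abstract}

\maketitle

\section{Introduction}

How much of a Banach space $X$ can be read from the weak topology of its closed
unit ball $B_X$? For separable spaces, the known results suggest that very
little can. By Keller's theorem, $B_X$ is a Hilbert cube whenever $X$ is
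separable, reflexive and infinite-dimensional. Banakh \cite{ban} showed that two
spaces with separable duals and Kadec norms have weakly homeomorphic balls as
soon as their bounded weakly closed subsets have the same topological types.
Avil\'es, Plebanek and Rodr\'iguez \cite{apr} went beyond separable duals by
studying one invariant of the ball, the Tukey type of the lattice $\cK(B_X)$ of
its weakly compact subsets. Under analytic determinacy this invariant takes just
four values. The largest of them, $[\mathfrak c]^{<\omega}$, is attained by
$C[0,1]$, and so by $C(K)$ for every uncountable metrizable compact space $K$.
Indeed, all these spaces are isomorphic by Milutin's theorem.

We show that, inside this single class, the topology of the ball can determine
both the linear structure and the norm.

\begin{main}\label{A}
Let $K$ and $L$ be compact Hausdorff spaces, where $K$ has no isolated points.
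If $B_{C(K)}$ and $B_{C(L)}$ are homeomorphic in their weak topologies, then $K$
and $L$ are homeomorphic. For real scalars, every weak homeomorphism
$h:B_{C(K)}\to B_{C(L)}$ has the form
\[
   h(f)=\theta\cdot(f\circ\vf),
\]
where $\vf:L\to K$ is a homeomorphism and $\theta:L\to\{-1,1\}$ is continuous.
\end{main}

This is the conclusion of the Banach--Stone theorem, but $h$ is not assumed to
respect any algebraic, order, metric or uniform structure. In particular, the
weak unit balls of $C(2^\omega)$, $C[0,1]$, $C([0,1]^2),\dots$ are pairwise
non-homeomorphic, although each of them is affinely homeomorphic to a closed
subset of any other. The ball of $C[0,1]$ is not homeomorphic to its square, and
all its homeomorphisms fix the origin.

Isolated points clearly produce nonlinear homeomorphisms. Our second result
shows that all nonlinearity is confined to the scattered part. We write $P_K$
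for the \emph{perfect kernel} of $K$, that is, its largest closed subset without
isolated points.

\begin{main}\label{B}
Let $K$ and $L$ be compact Hausdorff spaces and let $h:B_{C(K)}\to B_{C(L)}$ be
a weak homeomorphism. Then there is a homeomorphism $\vf:P_L\to P_K$ such that
\[
   |h(f)(t)|=|f(\vf(t))|\quad\text{for all } f\in B_{C(K)}\text{ and } t\in P_L.
\]
For real scalars, there is a continuous $\theta:P_L\to\{-1,1\}$ such that
$h(f)(t)=\theta(t)f(\vf(t))$ for all such $f$ and $t$.
\end{main}

The same holds for open unit balls and, when $K$ and $L$ are not scattered, for
unit spheres (Theorem~\ref{general}). In the metrizable case, the scattered part
turns out to contribute nothing but its cardinality.

\begin{main}\label{C}
Let $K$ and $L$ be compact metrizable spaces. The following statements are
equivalent:
\begin{enumerate}
\item[(i)] $B_{C(K)}$ and $B_{C(L)}$ are weakly homeomorphic;
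\item[(ii)] $P_K$ is homeomorphic to $P_L$, and $K$ and $L$ have the same number
of isolated points.
\end{enumerate}
\end{main}

Compare this with the isomorphic classification of Bessaga, Pe\l czy\'nski and
Milutin, in which the countably infinite compacta give $\aleph_1$ classes and
the uncountable ones give a single class. For weak unit balls the former give a
single class and the latter give continuum many.

The proof of rigidity uses only that the dual space is isometric to an
$L^1$-space. It therefore also gives the following result, which applies to the
Gurari\u{\i} space because the extreme points of its dual ball are weak$^*$ dense
in that ball (see \cite{los}).

\begin{main}\label{D}
Let $X$ and $Y$ be separable real $L^1$-preduals. Suppose that the set of extreme
points of $B_{Y^*}$ has no weak$^*$ isolated points. Then every weak
homeomorphism from $B_X$ onto $B_Y$ is the restriction of a linear isometry.
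\end{main}

The earlier rigidity results closest to ours concern nonseparable spaces and
compact balls. Avil\'es \cite{avi1} renormed a nonseparable Hilbert space so as
to change the topological type of its ball. Avil\'es and Kalenda \cite{ak}
distinguished the finite powers of the nonseparable Hilbert ball by means of
fiber orders, and Avil\'es \cite{avi2} proved that weak$^*$ homeomorphisms of
certain dual balls are norm continuous. These results do not give linearity, and
the Hilbert ball is in fact quite flexible \cite{avi3}. We know of no earlier
result that distinguishes the weak unit balls of two spaces $C(K)$ with $K$
uncountable and metrizable.

Two of our tools come from previous work. Examining a homeomorphism on the fibres
over a large countable set of coordinates is Shchepin's spectral method, as used
in \cite{ak}. Applying the Baire category theorem to bound the number of
functionals that control a neighborhood is part of the finite support method of
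$C_p$-theory, see \cite{oku,km,kk}. The new ingredient is an averaging argument,
which shows that a bounded weakly continuous map on the ball is affine along the
fibres (Theorem~\ref{fibre}). Roughly, if affinity failed on uncountably many
disjoint sets of coordinates, we could combine many of these failures at random.
The resulting perturbation would be almost invisible to the controlling
functionals, while its effects on the map would add up. All our results hold in
ZFC.

Section~\ref{s:product} represents $B_X$ as a dense subset of a product and
contains two lemmas on convexity. The averaging argument is given in
Section~\ref{s:fibre}. In Section~\ref{s:homeo} we apply it to homeomorphisms and
obtain Theorem~\ref{D}. Theorems~\ref{A} and~\ref{B} are proved in
Section~\ref{s:CK}, and Theorem~\ref{C} in Section~\ref{s:class}. We close with
some questions in Section~\ref{s:problems}.

\subsection*{Terminology}
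Scalars are real or complex, and $\D$ is the set of scalars of modulus at
most~$1$. Subsets of Banach spaces carry the weak topology, and dual balls the
weak$^*$ topology, unless another topology is named. The symbol $\cong$ means
``is homeomorphic to''. Affine maps are affine over $\R$. Convex combinations
are finite and have positive coefficients. Countable sets may be finite.

\section{The ball as a dense subset of a product}\label{s:product}

In this section and the next one, $X$ is a separable Banach space whose dual is
isometric to an $L^1$-space. We fix a representation
\[
   X^*=\Big(\bigoplus_{i\in I}L^1(m_i)\Big)_{\ell^1},
\]
where each $m_i$ is a probability measure which is either atomless or
concentrated at one point. In the second case the index $i$ is called an
\emph{atom}. For $J\sub I$, let $E_J\sub X^*$ be the sum of the summands indexed
by $J$, and let
\[
   Z_J:=B_{E_J^*}=\prod_{i\in J}Z_i,\qquad Z_i:=B_{L^\infty(m_i)}.
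\]
The weak$^*$ topology of $Z_J$ is the product topology, and $Z_\emptyset$ is a
point. We write $\pi_J:Z_I\to Z_J$ for the projection. If $s$ is an atom, then
$Z_s=\D$ and we denote the corresponding coordinate of $\xi$ by $\xi(s)$. By
Goldstine's theorem, $B_X$ is a dense topological subspace of $Z_I=B_{X^{**}}$.

If $X=C(K)$, we take for $\{m_i\}_{i\in I}$ a maximal family of mutually singular
Radon probabilities on $K$ which contains all Dirac measures. The atoms are then
the points of $K$, and $f(s)$ has its usual meaning.

Let $J\sub I$ be countable and nonempty. Then $Z_J$ is the unit ball of
$L^\infty(m_J)$, where the probability $m_J$ is a sum of positive multiples of
the $m_i$, $i\in J$, on the disjoint union of their measure spaces. On $Z_J$, the
weak topology of $L^2(m_J)$ is the weak$^*$ topology, and the norm topology of
$L^2(m_J)$ is that of convergence in measure. By Mazur's theorem, \emph{every
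dense convex subset of $Z_J$ is dense in measure}. Applying this to
$\pi_J(B_X)$, we see that $L^2(m_J)$ is separable. Hence $Z_J$ is compact and
metrizable.

\begin{defn}
A set $C\sub B_X$ is \emph{ample} if for every countable $J\sub I$ there is a
convex set $C'\sub C$ such that $\pi_J(C')$ is dense in $Z_J$.
\end{defn}

Every subset of $B_X$ containing the open unit ball is ample. So is the unit
sphere of $C(K)$ when $K$ is metrizable and uncountable. Indeed, given $J$, pick
$p\in K\setminus J$ and take $C'=\{f\in B_{C(K)}:f(p)=1\}$. Every element of
$B_{C(K)}$ is the pointwise limit on $K\setminus\{p\}$ of a sequence from $C'$,
and $m_i(\{p\})=0$ for $i\in J$.

A map defined on $C$ is called \emph{$J$-continuous} if it is continuous for the
topology induced on $C$ by $\pi_J$.

\begin{lem}\label{basic}
Let $C\sub B_X$ be ample.
\begin{enumerate}
\item[(i)] $C$ is dense in $Z_I$. If $C_0$ is norm dense in $C$ and $J\sub I$ is
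countable, then $\pi_J(C_0)$ is dense in measure in $Z_J$.
\item[(ii)] Every continuous map from $C$ to a second countable space is
$J$-continuous for some countable $J\sub I$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the preceding remarks. For (ii), note that $C$ is norm
separable, hence hereditarily Lindel\"of in the weak topology. So the preimage of
each member of a countable base is a countable union of relatively open sets,
each of which depends on finitely many coordinates.
\end{proof}

In the next two lemmas, $R$ is a nonempty countable subset of $I$.

\begin{lem}\label{open}
If two convex combinations $\sum_jp_jO_j$ and $\sum_kq_kO'_k$ of open subsets of
$Z_R$ meet, then their intersection has nonempty interior in $Z_R$ for the
topology of convergence in measure.
\end{lem}
\begin{proof}
Let $\xi=\sum_jp_j\xi_j=\sum_kq_k\xi'_k$ with $\xi_j\in O_j$ and
$\xi'_k\in O'_k$. After multiplying all these points by a number close to $1$, we
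may assume that they have norm at most $1-\delta$ for some $\delta>0$. Given
$\zeta\in Z_R$, put $A:=\{|\zeta-\xi|\le\delta\}$ and
\[
   \zeta_j:=(\xi_j+\zeta-\xi)1_A+\zeta\,(1-1_A)\in Z_R.
\]
Then $\sum_jp_j\zeta_j=\zeta$, and $\zeta_j\to\xi_j$ in measure as $\zeta\to\xi$
in measure. Hence $\zeta\in\sum_jp_jO_j$ whenever $\zeta$ is close enough to
$\xi$ in measure. The same applies to the other combination.
\end{proof}

\begin{lem}\label{sandwich}
Let $a,b:Z_R\to\R$ be bounded, with $a$ lower semicontinuous and $b$ upper
semicontinuous. Suppose that
\begin{equation}\label{e:convex}
   \sum_jp_j\,a(\xi_j)\le\sum_kq_k\,b(\xi'_k)
\end{equation}
whenever $\sum_jp_j\xi_j=\sum_kq_k\xi'_k$ are convex combinations in $Z_R$.
Suppose also that $a(\xi_0)=b(\xi_0)$ for some $\xi_0\in Z_R$. Then there are
$c\in\R$ and $g\in E_R$ such that $a\le c+\re\langle g,\cdot\rangle\le b$.
\end{lem}
\begin{proof}
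By \eqref{e:convex}, the convex hulls of $\{(\xi,r):r\le a(\xi)\}$ and
$\{(\xi,r):r>b(\xi)\}$ in $L^\infty(m_R)\times\R$ are disjoint. They have
nonempty norm interior, so a closed real hyperplane separates them. Both sets
project onto $Z_R$, so the hyperplane is not vertical. It is therefore the graph
of a function $\ell=c+\Lambda$, with $\Lambda$ real-linear and norm continuous,
and $a\le\ell\le b$ on $Z_R$.

By semicontinuity, $\ell|_{Z_R}$ is weak$^*$ continuous at $\xi_0$. If
$m_R(A_n)\to0$ and $d\in\D$, then both $\xi_0(1-1_{A_n})$ and
$\xi_0(1-1_{A_n})+d1_{A_n}$ belong to $Z_R$ and converge to $\xi_0$. Hence
$\Lambda(d1_{A_n})\to0$. Thus $A\mapsto\Lambda(d1_A)$ is a countably additive
measure, absolutely continuous with respect to $m_R$. The Radon--Nikod\'ym
theorem gives $g\in E_R$ such that $\Lambda=\re\langle g,\cdot\rangle$ on simple
functions, and hence everywhere.
\end{proof}

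\section{Weakly continuous maps are affine along fibres}\label{s:fibre}

Throughout this section $C\sub B_X$ is ample, $Y$ is any separable Banach space
and $h:C\to B_Y$ is continuous. Given a bounded function $u:C\to\R$ and a
countable set $J\sub I$, we define, for $\zeta\in Z_J$,
\[
  u^-_J(\zeta):=\sup_{W}\,\inf u\big(C\cap\pi_J^{-1}(W)\big),\qquad
  u^+_J(\zeta):=\inf_{W}\,\sup u\big(C\cap\pi_J^{-1}(W)\big),
\]
where $W$ runs over the open neighborhoods of $\zeta$. Then $u_J^-\le u_J^+$, and
these functions are lower and upper semicontinuous, respectively.

\begin{thm}\label{fibre}
There is a countable set $J_0\sub I$ with the following property. Let
$J\supseteq J_0$ and $R$ be disjoint countable subsets of $I$, let $z\in Z_J$ and
let $u=\re y^*\circ h$, where $y^*\in Y^*$. If $u^-_{J\cup R}(z,\cdot)$ and
$u^+_{J\cup R}(z,\cdot)$ agree at some point of $Z_R$, then there are $c\in\R$
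and $g\in E_R$ such that
\[
  u^-_{J\cup R}(z,\xi)\le c+\re\langle g,\xi\rangle\le u^+_{J\cup R}(z,\xi)
  \quad\text{for all }\xi\in Z_R.
\]
\end{thm}

The point is that a single set $J_0$ works for all functionals $y^*$.

Fix a countable base of nonempty open sets in each $Z_i$. By a \emph{box} we mean
a set $V=\prod_{i\in I}V_i$, where $V_i=Z_i$ outside a finite set of indices (the
\emph{support} of $V$) and the remaining $V_i$ belong to the fixed bases. If
$R\sub I$ is disjoint from the support of $V$ and $O\sub Z_R$ is open and
nonempty, then
\[
   C[V,O]:=\{v\in C\cap V:\ \pi_R(v)\in O\}
\]
is nonempty, by Lemma~\ref{basic}(i).

\begin{defn}
Let $V$ be a box, $x\in C\cap V$ and $\eps>0$. A nonempty countable set
$R\sub I$, disjoint from the support of $V$, is \emph{$(V,x,\eps)$-defective} if
there are $y^*\in B_{Y^*}$ and a convex combination $\sum_jp_jO_j$ of open
subsets of $Z_R$ such that
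\[
  \pi_R(x)\in\sum_jp_jO_j\quad\text{and}\quad
  \sum_jp_j\inf_{v\in C[V,O_j]}\re y^*\big(h(v)-h(x)\big)>\eps.
\]
\end{defn}

\begin{lem}\label{average}
For fixed $V$, $x$ and $\eps$, every family of pairwise disjoint
$(V,x,\eps)$-defective sets is countable.
\end{lem}
\begin{proof}
Suppose that $\{R_\alpha\}$ is an uncountable family of this kind. For each
$\alpha$ we choose $y_\alpha^*\in B_{Y^*}$, a convex combination
$\pi_{R_\alpha}(x)=\sum_jp_{\alpha j}\xi_{\alpha j}$ and open neighborhoods
$O_{\alpha j}$ of $\xi_{\alpha j}$ in $Z_{R_\alpha}$ such that the numbers
\[
   a_{\alpha j}:=\inf_{v\in C[V,O_{\alpha j}]}\re y_\alpha^*\big(h(v)-h(x)\big)
   \in[-2,2]
\]
satisfy $\sum_jp_{\alpha j}a_{\alpha j}>\eps$. The space $B_{Y^*}$ is second
countable. After discarding countably many indices, we may therefore assume that
every open set which contains $y_\alpha^*$ for some $\alpha$ does so for
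uncountably many $\alpha$. Let $Q$ be the weak$^*$ closed convex hull of the
remaining $y_\alpha^*$.

\emph{Step 1. A bound on the number of functionals.} For $n\ge1$, let $Q_n$ be
the set of all $y^*\in Q$ for which there are $x_1^*,\dots,x_n^*\in B_{X^*}$ such
that, for every $v\in C$,
\begin{equation}\label{e:control}
  \max_{k\le n}|x_k^*(v-x)|<\frac1n\ \Longrightarrow\
  \re y^*\big(h(v)-h(x)\big)\le\frac\eps2.
\end{equation}
For each $v$, condition \eqref{e:control} defines a closed subset of the compact
space $Q\times(B_{X^*})^n$. Hence $Q_n$, being the projection of the intersection
of these sets, is closed. Continuity of $h$ at $x$ gives $Q=\bigcup_nQ_n$. By the
Baire category theorem, we can fix $n$ such that $Q_n$ has nonempty interior
in~$Q$.

This interior contains a convex combination of the $y_\alpha^*$ with rational
coefficients. So, for arbitrarily large $N$, it contains an average
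\[
   y^*=\frac1N\sum_{l=1}^Ny^*_{\alpha_l}.
\]
By our assumption on the $y_\alpha^*$, we can perturb the terms so that
$\alpha_1,\dots,\alpha_N$ are distinct. We fix such an average, with $N$ large in
terms of $n$ and $\eps$, and take $x_1^*,\dots,x_n^*$ satisfying
\eqref{e:control}. From now on we write $l$ in place of~$\alpha_l$.

\emph{Step 2. A random choice.} Let $x^*_{kl}$ be the component of $x_k^*$ in
$E_{R_l}$. The sets $R_l$ are disjoint, so $\sum_l\|x^*_{kl}\|\le1$ for each $k$.
Consequently the set
\[
   G:=\{l\le N:\ \|x_{kl}^*\|\le N^{-1/2}\text{ for all }k\le n\}
\]
satisfies $N-|G|\le nN^{1/2}$. For $l\in G$, choose indices $j(l)$ independently
at random, with $j(l)=j$ having probability $p_{lj}$. Consider the random
variables
\[
  S_k:=\sum_{l\in G}\big\langle x^*_{kl},\,\xi_{l\,j(l)}-\pi_{R_l}(x)\big\rangle,
  \qquad
  T:=\frac1N\Big(\sum_{l\in G}a_{l\,j(l)}-2(N-|G|)\Big).
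\]
The summands of $S_k$ are independent and have mean zero, so
\[
   \mathbb E|S_k|^2\le4\sum_{l\in G}\|x_{kl}^*\|^2\le4N^{-1/2}.
\]
Moreover, $\mathbb ET\ge\eps-(\eps+2)nN^{-1/2}$ and $T$ has variance at most
$4/N$. If $N$ is large enough, Chebyshev's inequality yields a choice of the
$j(l)$ for which
\begin{equation}\label{e:choice}
   \max_{k\le n}|S_k|<\frac1n\quad\text{and}\quad T>\frac\eps2.
\end{equation}

\emph{Step 3. Back to $C$.} Let $\zeta\in Z_I$ agree with $\xi_{l\,j(l)}$ on
$R_l$ for every $l\in G$, and with $x$ on all other coordinates. Then
$\zeta\in V$ and $\langle x_k^*,\zeta-x\rangle=S_k$. Since $C$ is dense in $Z_I$,
there is $v\in C\cap V$ such that $\pi_{R_l}(v)\in O_{l\,j(l)}$ for all $l\in G$
and $|x_k^*(v-x)|<1/n$ for all $k\le n$. The number $\re y_l^*(h(v)-h(x))$ is at
least $a_{l\,j(l)}$ if $l\in G$, and at least $-2$ otherwise. Therefore
\[
   \re y^*\big(h(v)-h(x)\big)\ge T\stackrel{\eqref{e:choice}}{>}\frac\eps2,
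\]
which contradicts \eqref{e:control}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibre}]
Fix a countable norm dense set $C_0\sub C$. For every box $V$, every
$x\in C_0\cap V$ and every rational $\eps>0$, let $N(V,x,\eps)$ be the union of a
maximal disjoint family of $(V,x,\eps)$-defective sets. It is countable by
Lemma~\ref{average}, and it meets every $(V,x,\eps)$-defective set. Only
countably many boxes are supported in a given countable set. So a closing-off
argument in $\omega$ steps gives a countable $J_0\sub I$ which contains
$N(V,x,\eps)$ whenever it contains the support of $V$.

Let $J$, $R$, $z$ and $u$ be as in the statement. We may assume that
$\|y^*\|\le1$ and $R\ne\emptyset$. By Lemma~\ref{sandwich}, it suffices to prove
\eqref{e:convex} for $a=u^-_{J\cup R}(z,\cdot)$ and $b=u^+_{J\cup R}(z,\cdot)$.
We may also assume that $J=J_0$. Indeed, the general inequality follows from the
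one for $J_0$ and $(J\setminus J_0)\cup R$, applied to points that agree with $z$
on $J\setminus J_0$.

Suppose that \eqref{e:convex} fails for some convex combinations
$\sum_jp_j\xi_j=\sum_kq_k\xi'_k$. By the definition of $a$ and $b$, there are a
box $V$ supported in $J_0$ and open sets $O_j\ni\xi_j$, $O'_k\ni\xi'_k$ in $Z_R$
such that
\begin{equation}\label{e:gap}
   \sum_jp_j\inf_{C[V,O_j]}u\ >\ \sum_kq_k\sup_{C[V,O'_k]}u.
\end{equation}
By Lemma~\ref{open} and Lemma~\ref{basic}(i), the latter applied to $J_0\cup R$,
there is $x\in C_0\cap V$ such that $\pi_R(x)$ belongs to both $\sum_jp_jO_j$ and
$\sum_kq_kO'_k$. Now $u(x)$ is either smaller than the left side of \eqref{e:gap}
or larger than its right side. So $R$ is $(V,x,\eps)$-defective for some rational
$\eps>0$, as witnessed by $y^*$ in the first case and by $-y^*$ in the second.
This is impossible, because $R\cap J_0=\emptyset$.
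\end{proof}

\section{Homeomorphisms between balls of $L^1$-preduals}\label{s:homeo}

Let $X$ and $Y$ be separable $L^1$-preduals over the same field, represented as
in Section~\ref{s:product} with disjoint index sets $I$ and $I'$.

\begin{thm}\label{atoms}
Let $C\sub B_X$ and $D\sub B_Y$ be ample, and let $h:C\to D$ be a homeomorphism.
For all but countably many atoms $t\in I'$ there is an atom $s\in I$ such that
\[
    |h(x)(t)|=|x(s)|\quad\text{for all }x\in C.
\]
For real scalars there is, in addition, $\theta\in\{-1,1\}$ such that
$h(x)(t)=\theta x(s)$ for all $x\in C$.
\end{thm}
\begin{proof}
Call a pair of countable sets $J\sub I$, $J'\sub I'$ \emph{compatible} if $\pi_J$
is injective on $C$, $\pi_{J'}$ is injective on $D$, and $h$ induces a
homeomorphism from $\pi_J(C)$ onto $\pi_{J'}(D)$. Every pair of countable sets
can be enlarged to a compatible pair. Indeed, injectivity is obtained by adding
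the supports of countably many functionals that separate points. We then use
Lemma~\ref{basic}(ii) to construct increasing pairs $(J_n,J_n')$ such that
$\pi_{J_n'}\circ h$ is $J_{n+1}$-continuous and $\pi_{J_n}\circ h^{-1}$ is
$J'_{n+1}$-continuous, and we take unions.

Fix a compatible pair $(J,J')$ containing the countable sets given by
Theorem~\ref{fibre} for $h$ and $h^{-1}$. We shall prove the conclusion for every
atom $t\in I'\setminus J'$. Choose $R\sub I\setminus J$ and
$R'\sub I'\setminus J'$ such that $t\in R'$ and $(J\cup R,J'\cup R')$ is
compatible.

\emph{Step 1. Generic fibres.} By Lavrentiev's theorem \cite[3.9]{kec}, the two
homeomorphisms induced by $h$ extend to homeomorphisms
\[
    H_0:G_0\to G_0',\qquad H:G\to G'
\]
between dense $G_\delta$ subsets of $Z_J$ and $Z_{J'}$, and of $Z_J\times Z_R$
and $Z_{J'}\times Z_{R'}$, respectively. Replacing $G$ by
$G\cap(G_0\times Z_R)\cap H^{-1}(G_0'\times Z_{R'})$, which still contains
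$\pi_{J\cup R}(C)$, we may assume that $G\sub G_0\times Z_R$ and
$G'\sub G'_0\times Z_{R'}$. By density and continuity, $H$ has the form
\[
    H(z,\xi)=\big(H_0(z),H_z(\xi)\big).
\]
For $z\in G_0$, the map $H_z$ is a homeomorphism from the section $G_z\sub Z_R$
onto the section $G'_{H_0(z)}\sub Z_{R'}$. Let $M$ be the set of those $z\in G_0$
for which both sections are dense. By the Kuratowski--Ulam theorem
\cite[8.41]{kec}, and because $H_0$ is a homeomorphism between dense $G_\delta$
sets, $M$ is comeager in $Z_J$.

\emph{Step 2. The maps $H_z$ are linear.} Fix $z\in M$. Let $y^*\in E_{R'}$ and
$u=\re y^*\circ h$. For every $\xi\in G_z$, continuity of $H$ at $(z,\xi)$ gives
\[
   u^-_{J\cup R}(z,\xi)=u^+_{J\cup R}(z,\xi)=\re\langle y^*,H_z(\xi)\rangle.
\]
By Theorem~\ref{fibre}, the function $\re\langle y^*,H_z(\cdot)\rangle$ extends to
a continuous affine function on $Z_R$. This holds for every $y^*\in E_{R'}$, the
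set $G_z$ is dense, and $Z_{R'}$ is compact. Hence $H_z$ extends to a continuous
affine map $A:Z_R\to Z_{R'}$. The same argument applies to $H_z^{-1}$, and by
density the two extensions are inverse to each other.

A bounded set has at most one center of symmetry, so $A(0)=0$. By the form of the
affine functions in Theorem~\ref{fibre}, there is a map $U:E_{R'}\to E_R$ such
that
\[
   \re\langle y^*,A\xi\rangle=\re\langle Uy^*,\xi\rangle
   \quad\text{for all }y^*\in E_{R'},\ \xi\in Z_R.
\]
It is real-linear, and it is isometric because $A$ is onto. It is surjective,
because $A^{-1}$ provides an inverse in the same way.

Two elements $f,g$ of an $L^1$-space are disjoint if and only if
$\|f+g\|=\|f-g\|=\|f\|+\|g\|$. So $U$ and $U^{-1}$ preserve disjointness. A
nonzero element is supported on an atom if and only if it is not the sum of two
disjoint nonzero elements. Two such elements are supported on the same atom if
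and only if they are not disjoint. It follows that $U(E_{\{t\}})=E_{\{s\}}$ for
some atom $s\in R$. Taking suprema over the unit balls of these two spaces, we
get
\begin{equation}\label{e:atom}
    |(A\xi)(t)|=|\xi(s)|\quad\text{for all }\xi\in Z_R.
\end{equation}
In the real case $(A\xi)(t)=\pm\xi(s)$, with a sign that does not depend on $\xi$.

\emph{Step 3. Local finiteness.} So far the atom $s$ and the sign may depend on
$z$. Let $\cF$ be the countable family of functions on $Z_R$ given by
$\xi\mapsto\pm\xi(s)$ in the real case and by $\xi\mapsto|\xi(s)|$ in the complex
case, where $s$ runs over the atoms in $R$. Define a continuous function
$w:G\to\R$ by $w(z,\xi):=H_z(\xi)(t)$ in the real case and by
$w(z,\xi):=|H_z(\xi)(t)|$ in the complex case. By Step~2, $M$ is the union of the
sets
\[
   M_\psi:=\{z\in M:\ w(z,\cdot)=\psi\text{ on }G_z\},\qquad\psi\in\cF.
\]
Let $F_\psi$ be the closure of $M_\psi$ in $Z_J$. The set
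$\{(z,\xi):z\in M_\psi,\ \xi\in G_z\}$ is dense in $F_\psi\times Z_R$, so
\begin{equation}\label{e:piece}
   w(z,\xi)=\psi(\xi)\quad\text{whenever }(z,\xi)\in G\text{ and }z\in F_\psi.
\end{equation}
Since $\pi_{J\cup R}(C)\sub G$, the theorem will follow once we show that
$F_\psi=Z_J$ for some $\psi$.

\emph{Claim. Every point of $\pi_J(C)$ has an open neighborhood that meets only
finitely many $F_\psi$.} Given $x\in C$, choose an open neighborhood $W\times O$
of $\pi_{J\cup R}(x)$ such that $w$ has oscillation less than $1$ on
$G\cap(W\times O)$. If $W$ meets $F_\psi$, then it contains some $z\in M_\psi$.
As $G_z$ is dense, $\psi$ has oscillation less than $1$ on $O$. But for all
except finitely many atoms $s\in R$, the coordinate $\xi(s)$ takes both values
$0$ and $1$ on $O$. This proves the claim.

Since $M$ is dense, the claim also shows that the sets $F_\psi$ cover $\pi_J(C)$.

\emph{Step 4. Connectedness.} By the Baire category theorem, some $F_\psi$ has
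nonempty interior. Suppose that $F_\psi\ne Z_J$. Let $C'\sub C$ be a convex set
whose projection to $Z_J\times Z_R$ is dense. Choose $x_0,x_1\in C'$ with
$\pi_J(x_0)\in\operatorname{int}F_\psi$ and $\pi_J(x_1)\notin F_\psi$. By the
claim, the compact set $\pi_J([x_0,x_1])$ has an open neighborhood $W$ such that
$\cF_0:=\{\chi\in\cF:F_\chi\cap W\ne\emptyset\}$ is finite.

There is a nonempty convex open set $O\sub Z_R$ at each point of which the members
of $\cF_0$ take pairwise distinct values. To obtain it, require the finitely many
relevant coordinates to lie in small balls around distinct points of $(0,1)$. Now
pick $v_0,v_1\in C'$ with $\pi_R(v_0),\pi_R(v_1)\in O$, and with $\pi_J(v_i)$ so
close to $\pi_J(x_i)$ that
\[
  \pi_J(v_0)\in F_\psi,\qquad\pi_J(v_1)\notin F_\psi,\qquad
  \pi_J([v_0,v_1])\sub W.
\]
The segment $[v_0,v_1]\sub C$ is covered by the finitely many closed sets
$\pi_J^{-1}(F_\chi)$, $\chi\in\cF_0$. Their traces on the segment are pairwise
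disjoint, by \eqref{e:piece} and the inclusion $\pi_R([v_0,v_1])\sub O$. The one
indexed by $\psi$ contains $v_0$ but not $v_1$. This contradicts the
connectedness of the segment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The extreme points of $B_{Y^*}$ are the functionals $y\mapsto\pm y(t)$, where $t$
is an atom. They form a $G_\delta$ subset of $B_{Y^*}$, hence a Polish space,
which has no isolated points by assumption. After removing countably many of them
we are left with a dense subset, and this subset separates the points of $Y$ by
the Krein--Milman theorem. So Theorem~\ref{atoms} gives a separating family of
functionals $y^*$ for which $y^*\circ h$ is the restriction of a linear
functional. Thus $h$ is an affine bijection from $B_X$ onto $B_Y$ with $h(0)=0$,
and it extends to a linear isometry.
\end{proof}

\section{Spaces of continuous functions}\label{s:CK}

The following result contains Theorem~\ref{B}.

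\begin{thm}\label{general}
Let $K$ and $L$ be compact Hausdorff spaces, and let $h:C\to D$ be a
homeomorphism, where $C\sub B_{C(K)}$ and $D\sub B_{C(L)}$. Suppose that one of
the following holds:
\begin{enumerate}
\item[(a)] $K$ and $L$ are metrizable, and $C$ and $D$ are ample;
\item[(b)] each of $C$ and $D$ is the closed unit ball, the open unit ball or
the unit sphere, the last option being allowed only if the corresponding compact
space is not scattered.
\end{enumerate}
Then the conclusions of Theorem~\ref{B} hold, with $f$ ranging over $C$.
\end{thm}
\begin{proof}
For $\cA\sub C$, let $\Gamma(\cA)$ be the set of all $(t,s)\in P_L\times P_K$
with the following property. In the complex case, $|h(f)(t)|=|f(s)|$ for all
$f\in\cA$. In the real case, there is $\theta\in\{-1,1\}$ such that
$h(f)(t)=\theta f(s)$ for all $f\in\cA$. These sets are closed, and
$\Gamma:=\Gamma(C)$ is the intersection of the sets $\Gamma(\cA)$ with $\cA$
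finite.

It suffices to show that $\Gamma$ projects onto $P_L$. Indeed, by symmetry it
then projects onto $P_K$ as well. The moduli of the functions in $C$ separate the
points of $K$, and likewise for $D$ and $L$. So $\Gamma$ is the graph of a
bijection $\vf:P_L\to P_K$, which is a homeomorphism because $\Gamma$ is compact.
In the real case, given $t_0\in P_L$, take $f\in C$ with $f(\vf(t_0))\ne0$. Near
$t_0$ the sign is $\theta(t)=h(f)(t)/f(\vf(t))$, so it is continuous.

\emph{Case (a).} Theorem~\ref{atoms} assigns a point $s(t)\in K$ to all but
countably many $t\in L$. This assignment is injective, because the moduli of the
functions in $D$ separate points. Since $K\setminus P_K$ is countable, we have
$(t,s(t))\in\Gamma$ for all but countably many $t\in P_L$. These points $t$ are
dense in $P_L$, and the projection of $\Gamma$ is closed.

\emph{Case (b).} Fix $t\in P_L$ and a finite set $\cA\sub C$. By compactness, it
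is enough to find $s$ with $(t,s)\in\Gamma(\cA)$. We construct increasing
sequences of separable closed unital self-adjoint subalgebras $A_n\sub C(K)$ and
$B_n\sub C(L)$, with $\cA\sub A_0$, such that:
\begin{enumerate}
\item[(1)] $h(C\cap A_n)\sub B_{n+1}$ and $h^{-1}(D\cap B_n)\sub A_{n+1}$;
\item[(2)] if $W$ belongs to a fixed countable base of the topology induced on
$K$ by $A_n$ and $W\cap P_K\neq\emptyset$, then some member of $A_{n+1}$ is
nonconstant on $W\cap P_K$; and similarly for $L$.
\end{enumerate}
Condition (1) can be met because weakly separable sets are norm separable, and
(2) because $P_K$ and $P_L$ have no isolated points.

The closures of $\bigcup_nA_n$ and $\bigcup_nB_n$ can be identified with $C(K')$
and $C(L')$ by means of continuous surjections $q:K\to K'$ and $r:L\to L'$ onto
metrizable compacta. The set $C\cap\bigcup_nA_n$ is norm dense in $C\cap C(K')$,
and $C(L')$ is weakly closed in $C(L)$. So (1), together with the symmetric
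argument, shows that $h$ maps $C\cap C(K')$ homeomorphically onto $D\cap C(L')$.

We claim that $q(P_K)=P_{K'}$. The union of the bases used in (2) is a base for
the topology induced by $q$. Hence $q(P_K)$ has no isolated points and lies in
$P_{K'}$. Conversely, let $F\sub K$ be a minimal closed set with $q(F)=P_{K'}$.
If $p$ were isolated in $F$, then $q(F\setminus\{p\})$ would be closed and dense
in $P_{K'}$, contrary to minimality. So $F\sub P_K$, and the claim follows. In
the same way $r(P_L)=P_{L'}$.

In particular, $K'$ is uncountable if $K$ is not scattered, and similarly for
$L'$. Thus $C\cap C(K')$ and $D\cap C(L')$ are ample. Case~(a), applied to the
restriction of $h$, matches $r(t)$ with a point of $P_{K'}$. This point is $q(s)$
for some $s\in P_K$, and then $(t,s)\in\Gamma(\cA)$.
\end{proof}

For a homeomorphism $h$ between the closed unit balls, Theorem~\ref{B} gives
\begin{equation}\label{e:kernel}
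   h\big(\{f\in B_{C(K)}:f|_{P_K}=0\}\big)=\{g\in B_{C(L)}:g|_{P_L}=0\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Since $P_K=K$, both sides of \eqref{e:kernel} are singletons. By Urysohn's lemma
$P_L=L$, and Theorem~\ref{B} gives the result.
\end{proof}

\begin{exa}
The real space $C[0,1]$ has an equivalent norm whose closed unit ball has exactly
two weak homeomorphisms. It also contains a bounded convex set, with nonempty
norm interior, whose only weak homeomorphism is the identity.
\end{exa}
\begin{proof}
Let $K$ be a nondegenerate metrizable continuum whose only homeomorphism is the
identity \cite{gw}. By Milutin's theorem \cite[Section~4.4]{alb}, $C(K)$ is
isomorphic to $C[0,1]$. By Theorem~\ref{general}(a), every homeomorphism of an
ample subset of $B_{C(K)}$ onto itself is either $f\mapsto f$ or $f\mapsto-f$.
Apply this to $B_{C(K)}$, and to the open unit ball with the constant function
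$1$ added.
\end{proof}

\begin{rem}\label{sharp}
The following examples show the limits of Theorem~\ref{A}. Write
$\lambda(f)=\int_0^1f(t)\,dt$.
\begin{enumerate}
\item[(i)] Linearity fails for complex scalars: $f\mapsto e^{i|\lambda(f)|}f$ is
a weak homeomorphism of $B_{C[0,1]}$.
\item[(ii)] The target cannot be an arbitrary Banach space:
$f\mapsto f/(1+|\lambda(f)|)$ is a nonlinear weak homeomorphism from $B_{C[0,1]}$
onto the unit ball of the norm $\|f\|_\infty+|\lambda(f)|$.
\item[(iii)] It is not enough to preserve weakly compact sets. By Grothendieck's
theorem, a subset of $B_{C(K)}$ is weakly compact if and only if it is pointwise
compact. So, for real scalars, $f\mapsto f^3$ induces an automorphism of the
lattice $\cK(B_{C(K)})$.
\end{enumerate}
\end{rem}

\section{Classification of the balls of separable $C(K)$ spaces}\label{s:class}

We need three facts from infinite-dimensional topology. Here
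$\sigma\sub\R^\omega$ is the space of eventually zero sequences.
\begin{enumerate}
\item[(T1)] Every homeomorphism between $Z$-sets of the Hilbert cube $\D^\omega$
extends to a homeomorphism of $\D^\omega$. Closed subsets of
$\D\times\{0\}\times\{0\}\times\cdots$ are $Z$-sets. See \cite[Chapter~5]{vm}.
\item[(T2)] The ball $B_{c_0}$, that is, the set of null sequences in
$\D^\omega$, is homeomorphic to $\sigma^\omega$. See \cite{dmm} and also
\cite{ban}. (The complex case reduces to the real one by a homeomorphism from the
disc onto the square that fixes the origin.)
\item[(T3)] If a separable metrizable absolute retract $A$ is an absolute
$F_{\sigma\delta}$, then $A\times\sigma^\omega\cong\sigma^\omega$. See
\cite{bm,dob}.
\end{enumerate}

\begin{prop}\label{split}
If $K$ is compact and metrizable and has infinitely many isolated points, then
$B_{C(K)}\cong B_{C(P_K)}\times B_{c_0}$.
\end{prop}
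\begin{proof}
Write $P=P_K$ and $S=K\setminus P$, with the convention $C(\emptyset)=\{0\}$. The
set $S$ is countable, so $C(K)^*=C(P)^*\oplus\ell^1(S)$. Hence the topology of
$B_{C(K)}$ is generated by the restriction map to $B_{C(P)}$ and the evaluations
at points of $S$. This description gives the continuity, in both directions, of
the two bijections constructed below.

\emph{Step 1. $B_{C(K)}\cong B_{C(K)}\times B_{c_0}$.} Let
$T(a,b):=\frac12(a+b,a-b)$. The formulas $\Lambda(0):=0$ and
$\Lambda(v):=\|v\|_\infty Tv/\|Tv\|_\infty$ define a homeomorphism of $\D^2$ with
$\Lambda(a,a)=(a,0)$. Choose distinct isolated points $s_n$, $n<\omega$,
converging to some $p\in K$. For $f\in B_{C(K)}$, define a function $f'$ on $K$
and a sequence $(g_n)$ by letting $f'=f$ outside $\{s_n:n<\omega\}$ and
\[
   \big(f'(s_n),g_n\big):=\Lambda\big(f(s_{2n}),f(s_{2n+1})\big).
\]
The condition $f(s_n)\to f(p)$ is equivalent to the two conditions
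$f'(s_n)\to f(p)$ and $g_n\to0$. Therefore $f\mapsto(f',(g_n))$ is a
homeomorphism onto $B_{C(K)}\times B_{c_0}$.

\emph{Step 2. If $\Omega:=(B_{C_0(S)})^\omega$, then
$B_{C(K)}\times\Omega\cong B_{C(P)}\times\Omega$.} For $a\in\D$, put
$j(a):=(a,0,0,\dots)\in\D^\omega$. By (T1), some homeomorphism of $\D^\omega$
sends $j(a)$ to $j(a/2)$ for every $a\in\D$. Follow it by the map
\[
    \zeta\longmapsto\frac{\zeta-a/2}{1-\bar a\zeta/2}
\]
acting on the first coordinate, and call the result $\Phi_a$. Then
$\Phi_a(j(a))=0$, and $(a,v)\mapsto(a,\Phi_a(v))$ is a homeomorphism of
$\D\times\D^\omega$. Let $E:C(P)\to C(K)$ be a linear extension operator of norm
at most one, as given by Borsuk's theorem \cite[Section~4.4]{alb}.

We identify $B_{C(K)}\times\Omega$ with the set of continuous maps
$F:K\to\D^\omega$ satisfying $F(P)\sub j(\D)$, and $\Omega$ with the set of
continuous maps $K\to\D^\omega$ that vanish on $P$. Given such an $F$, write
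$F|_P=j\circ f$ with $f\in B_{C(P)}$, and put
\[
    F'(s):=\Phi_{Ef(s)}(F(s)),\qquad s\in K.
\]
Then $F'\in\Omega$. The map $F\mapsto(f,F')$ is a homeomorphism onto
$B_{C(P)}\times\Omega$, and its inverse is given by
$F(s)=\Phi_{Ef(s)}^{-1}(F'(s))$.

\emph{Step 3.} The ball $B_{C_0(S)}$ is a convex subset of $\D^S$, hence an
absolute retract by Dugundji's theorem. If $\{f_k:k<\omega\}$ is norm dense in
it, then
\[
  B_{C_0(S)}=\bigcap_{n\ge1}\bigcup_{k<\omega}
  \{g\in\D^S:\ \|g-f_k\|_\infty\le1/n\},
\]
so it is an absolute $F_{\sigma\delta}$. Both properties pass to $\Omega$, and
(T2) and (T3) give $\Omega\times B_{c_0}\cong B_{c_0}$. Combining this with
Steps~1 and~2, we obtain
\[
  B_{C(K)}\cong B_{C(K)}\times\Omega\times B_{c_0}
  \cong B_{C(P)}\times\Omega\times B_{c_0}\cong B_{C(P)}\times B_{c_0}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
The isolated points of $K$ are dense in the countable open set
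$S=K\setminus P_K$, so their number is $|S|$.

(i)$\Rightarrow$(ii). Theorem~\ref{B} gives $P_K\cong P_L$, and \eqref{e:kernel}
gives $B_{C_0(S)}\cong B_{C_0(L\setminus P_L)}$. The space $B_{C_0(S)}$ is
$\D^{|S|}$ if $S$ is finite, and it is not compact otherwise. So its topology
determines $|S|$.

(ii)$\Rightarrow$(i). If $S$ is finite, then
$B_{C(K)}\cong B_{C(P_K)}\times\D^{|S|}$, and likewise for $L$. Otherwise apply
Proposition~\ref{split} to $K$ and $L$.
\end{proof}

\section{Open problems}\label{s:problems}

Our method depends on the product structure of the bidual ball, which is not
available for $L^1$.

\begin{problem}
Is every weak homeomorphism of the unit ball of the real space $L^1[0,1]$ linear?
\end{problem}

Remark~\ref{sharp}(ii) leaves room for an isomorphic version of Theorem~\ref{A}
with an arbitrary target.

\begin{problem}
Let $Y$ be a Banach space such that $B_Y$ and $B_{C[0,1]}$ are weakly
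homeomorphic. Is $Y$ isomorphic to $C[0,1]$?
\end{problem}

The isomorphism type of the lattice $\cK(B_X)$ lies between the two invariants
discussed in the introduction. For uncountable metrizable $K$, the Tukey type of
$\cK(B_{C(K)})$ does not depend on $K$, while the topology of $B_{C(K)}$
determines $P_K$. By Remark~\ref{sharp}(iii), lattice isomorphisms need not be
linear.

\begin{problem}
Are the lattices $\cK(B_{C[0,1]})$ and $\cK(B_{C(2^\omega)})$ isomorphic?
\end{problem}

\end{document}
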